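\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\JJ}{\mathcal J}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bA}{\mathbf A}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\mm}{\mathfrak m}

\title{Relative Rigidity without Quasiconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mj proved that a uniformly proper bijection between the cosets of two infinite index quasiconvex subgroups of hyperbolic groups is induced by a quasi-isometry. We replace all hypotheses on the target by one necessary condition, and allow the source to be \\
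1) any subgroup of a hyperbolic group whose $C$-complex has diameter at least $3$, \\
2) any elliptic subgroup for a non-elementary acylindrical action on a hyperbolic space, \\
3) any infinite index Morse subgroup of a finitely generated group, \\
4) any finitely generated diagonalisable subgroup of a Zariski dense subgroup of a simple complex group. \\
The bound $3$ is optimal. We also prove relative rigidity for a class of arithmetic patterns of totally geodesic subspaces in any rank, with two octonionic exceptions in which it fails.

\begin{center}
AMS subject classification: 20F67 (Primary), 20F65, 22E40 (Secondary)
\end{center}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Relative Rigidity and Statement of Results}

Let $\JJ$ be the collection of cosets of finitely many subgroups of a finitely generated group $G$. We call $(G,\JJ)$ a \emph{pattern}. A bijection between two such collections is \emph{uniformly proper} if it and its inverse take cosets that come close to each other to cosets that come close to each other. The problem of \emph{relative rigidity} is the following.

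\smallskip
\noindent\emph{Which uniformly proper bijections $\JJ_1\to\JJ_2$ are induced by quasi-isometries $G_1\to G_2$?}
\smallskip

Schwartz \cite{Sch} showed that all of them are, for patterns of closed geodesics in real hyperbolic manifolds. Mj \cite[Theorem 3.5]{Mj} proved the same when both $G_i$ are hyperbolic and the subgroups are quasiconvex of infinite index. He also gave versions for relatively hyperbolic spaces and for periodic flats of compact locally symmetric spaces \cite[Theorems 3.11, 3.13, Remark 3.15]{Mj}. His theorem supplies the first step of the pattern rigidity theorems in \cite{BM}. Later work on quasi-isometries of pairs, such as \cite{AM}, goes in the other direction, from a quasi-isometry to a map of cosets. We know of no later extension of Mj's theorem.

The proofs in \cite{Sch,Mj} use, on both sides, a coarse Helly property: finitely many pairwise close cosets pass near a common point. Without quasiconvexity this fails at once, for instance for three pairwise non-commensurable infinite cyclic subgroups of $\Z^2$ inside $\Z^2*\Z$. We keep their idea of representing a point by the cosets near it, but replace the Helly property by the existence of one \emph{anchor}: two cosets having only finitely many common neighbours at each scale. Uniformly proper bijections preserve anchors, so an anchor is needed on one side only.

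A pattern is \emph{effective} if no infinite commensurated subgroup of $G$ lies in all the given subgroups. The \emph{$C$-complex} of a pattern in a hyperbolic group is the nerve of the limit sets of the cosets. Our main theorem is the following.

\medskip
\noindent{\bf Theorem \ref{main}:} {\it Let $(G_1,\JJ_1)$ be a pattern of one of the following kinds.
\begin{enumerate}
\item[(a)] $G_1$ is a hyperbolic group, or any convergence group, and the $C$-complex has diameter at least $3$ (it may be disconnected).
\item[(b)] $G_1$ acts on a hyperbolic space with a loxodromic WPD element, and the cosets have uniformly bounded projections to its axis. This holds if the subgroups have bounded orbits.
\item[(c)] The subgroups are Morse and have infinite index.
\item[(d)] A finite index subgroup of $G_1$ is Zariski dense in a connected adjoint simple complex algebraic group, and the stabiliser of each coset is finitely generated and virtually contained in a torus.
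\end{enumerate}
Let $(G_2,\JJ_2)$ be any pattern and $\phi:\JJ_1\to\JJ_2$ a uniformly proper bijection. Then $\phi$ is induced by a quasi-isometry $G_1\to G_2/N$, where $N$ is a commensurated subgroup of $G_2$. It is induced by a quasi-isometry $G_1\to G_2$ if and only if $(G_2,\JJ_2)$ is effective.}
\medskip

Case (c) contains Mj's theorem. Even in his setting it says more, since hyperbolicity of $G_2$ and quasiconvexity of its subgroups are now conclusions. In (a) and (b) the subgroups may be distorted or infinitely generated. Case (a) covers all subgroups of infinite index quasiconvex subgroups of non-elementary hyperbolic groups (Lemma \ref{qc}). Case (b) covers curve stabilisers in non-sporadic mapping class groups \cite{BFu} and free factor stabilisers in $\mathrm{Out}(F_n)$, $n\ge3$ \cite{BFe}. Case (d) covers periodic flats of any dimension for irreducible lattices, uniform or not.

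One would like to assume in (a) only that the limit set is a proper subset of the boundary. This is false, and the bound $3$ is optimal.

\medskip
\noindent{\bf Theorem \ref{two}:} {\it The free group $G$ of rank three has a malnormal subgroup $H$ whose $C$-complex has diameter $2$, and for which some uniformly proper bijection of $G/H$ is not induced by a quasi-isometry.}
\medskip

In higher rank, one would like to pass from flats to arbitrary totally geodesic subspaces. We treat \emph{arithmetic patterns}. Here $G$ is an arithmetic lattice in a simple algebraic group $\bG$ that is compact at some real place, and $\JJ$ is the set of all integral points on an orbit $X$ in a linear representation of $\bG$ (Section \ref{sec:arith}). The stabilisers act cocompactly on totally geodesic subspaces of the symmetric space. Call the pattern \emph{octonionic} if $\bG$ has type $\mathsf G_2$ and $\dim X=6$, or $\bG$ has type $\mathsf B_3$ and $\dim X=7$.

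\medskip
\noindent{\bf Theorem \ref{arith}:} {\it Every uniformly proper bijection between two non-octonionic arithmetic patterns, whose stabilisers have finite index in their normalisers, is induced by a quasi-isometry. Every octonionic pattern has a uniformly proper self-bijection that is not.}
\medskip

We do not settle finitely generated subgroups whose $C$-complex has diameter $2$, or general totally geodesic patterns outside this arithmetic class. These are the two questions at the end of the paper.

\subsection{Patterns, Frames and Anchors}

In a pattern $(G,\JJ)$, the group $G$ carries a word metric $d$, and $\JJ$ is the disjoint union of the sets $G/H$ for $H$ in a non-empty finite family $\HH$ of subgroups. For $A,B\in\JJ$, $d(A,B)$ is the least distance between a point of $A$ and a point of $B$. For a finite tuple $F$ of members of $\JJ$, we write $G_F$ for the subgroup stabilising every entry.

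\begin{defn}
An injection $\phi$ from a subset of $\JJ_1$ to $\JJ_2$ is {\bf uniformly proper} if there is a function $f$ such that, for all $A,B$ in its domain and all $n$,
\begin{align*}
d_1(A,B)\le n&\ \Rightarrow\ d_2(\phi A,\phi B)\le f(n),\\
d_2(\phi A,\phi B)\le n&\ \Rightarrow\ d_1(A,B)\le f(n).
\end{align*}
A family of such maps is {\bf uniform} if one $f$ serves for all. A quasi-isometry $q$ {\bf induces} a bijection $\phi$ if the Hausdorff distance from $q(C)$ to $\phi(C)$ is bounded independently of $C\in\JJ_1$.
\end{defn}

A set of $m$-tuples of members of $\JJ$ is {\bf centred} if there is $R$ such that the entries of each tuple all come within $R$ of some one point. A bijection induced by a quasi-isometry takes centred sets to centred sets. This is also true for the one-sided notion of pairing in \cite[Definition 3.2]{Mj}, so our counterexamples apply to that notion too.

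\begin{lemma}\label{basic}
1) A set of $m$-tuples is centred if and only if it lies in finitely many $G$-orbits. A set of pairs is centred if and only if $d$ is bounded on it.\\
2) The points within $r$ of every entry of a tuple $F$ form finitely many cosets $G_Fx$.
\end{lemma}

\begin{proof}
Only finitely many members of $\JJ$ meet a given ball about $1$. This gives (1). It also shows that $x^{-1}F$ takes finitely many values as $x$ runs over the set in (2). Finally, $x^{-1}F=y^{-1}F$ if and only if $y\in G_Fx$.
\end{proof}

\begin{defn}
A non-empty finite tuple $F$ is a {\bf frame} if, for every $n$, only finitely many members of $\JJ$ lie within $n$ of every entry of $F$. An {\bf anchor} is a frame with two entries.
\end{defn}

Uniformly proper bijections take frames to frames. Recall that $N\le G$ is \emph{commensurated} if $N\cap gNg^{-1}$ has finite index in $N$ for all $g\in G$.

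\begin{lemma}\label{frame}
1) If $F$ is a frame, then $G_F$ is commensurated. It is finite if and only if the pattern is effective.\\
2) Let $P\le G_A$ and $Q\le G_B$ have finite index. If the orbits $PC$ and $QC$ have finite intersection for every $C\in\JJ$, then $(A,B)$ is an anchor.
\end{lemma}

\begin{proof}
1) The group $G_F$ preserves distances to the entries of $F$, so its orbits on $\JJ$ are finite. Hence $G_F\cap G_{gF}$ and $G_F\cap\bigcap_{H\in\HH}H$ have finite index in $G_F$. Thus $G_F$ is commensurated, and is finite if the pattern is effective. Conversely, a commensurated subgroup contained in every $H\in\HH$ is virtually contained in every conjugate of every $H$, and so in $G_F$.

2) By Lemma \ref{basic}, the members within $n$ of $A$ form finitely many $P$-orbits, and those within $n$ of $B$ form finitely many $Q$-orbits. By hypothesis, each of the former meets each of the latter in a finite set.
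\end{proof}

\subsection{Convergence Groups and C-Complexes}

An action of $G$ on a compact metrisable space with at least three points is a {\bf convergence action} if every sequence of distinct elements has a subsequence $g_j$ converging to a constant $\xi$, locally uniformly off some point $\xi'$. Then $g_j^{-1}\to\xi'$ locally uniformly off $\xi$. The {\bf limit set} of a subgroup is the set of points $\xi$ arising from sequences in that subgroup. It is empty only for finite subgroups. The main example is a non-elementary hyperbolic group acting on its boundary; see \cite{Bow}.

Write $\Lambda(C)$ for the limit set of $G_C$. The {\bf $C$-complex} has vertex set $\JJ$, and finitely many vertices span a simplex if their limit sets have a common point. Distances are measured in the $1$-skeleton and may be infinite. This is the second of the descriptions in \cite[Section 1.3]{Mj}. The first, in which a simplex is a finite set $F$ with $G_F$ infinite, is the \emph{coset intersection complex} of \cite{AM}. The two agree for quasiconvex subgroups, but not in general.

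\section{Existence of Anchors}

\subsection{Limit Sets}

\begin{prop}\label{conv}
Let $G$ be a convergence group. If $A,B$ are at distance at least $3$ in the $C$-complex, then $(A,B)$ is an anchor with finite stabiliser.
\end{prop}

\begin{proof}
The sets $\Lambda(A)$ and $\Lambda(B)$ are disjoint, so $G_A\cap G_B$ is finite. Suppose that $G_AC\cap G_BC$ contains infinitely many distinct members $a_jC=b_jC$, with $a_j\in G_A$ and $b_j\in G_B$. After passing to a subsequence, $a_j\to\xi$ off $\xi'$ and $b_j\to\eta$ off $\eta'$, where $\xi,\xi'\in\Lambda(A)$ and $\eta,\eta'\in\Lambda(B)$.

Since $\eta\ne\xi$, the elements $a_j^{-1}b_j\in G_C$ converge to $\xi'$ locally uniformly off $\eta'$. Hence $\xi',\eta'\in\Lambda(C)$, and $C$ is adjacent to both $A$ and $B$. This is a contradiction, so Lemma \ref{frame}(2) applies.
\end{proof}

The hypothesis of Proposition \ref{conv} is weaker than quasiconvexity.

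\begin{lemma}\label{qc}
Let $G$ be non-elementary hyperbolic, and let each $H\in\HH$ lie in a quasiconvex subgroup of infinite index. Then the $C$-complex has diameter at least $3$.
\end{lemma}

\begin{proof}
The translates of the limit sets of the quasiconvex overgroups are closed and nowhere dense. For each $\epsilon>0$, only finitely many have visual diameter above $\epsilon$ \cite[proof of Proposition 2.3]{Mj}. By Baire's theorem there are two points lying in none of them. These points have disjoint neighbourhoods $U,U'$ such that no translate meets both. Since $G$ can move any proper closed subset of $\partial G$ into any non-empty open set, there are distinct $A,B\in\JJ$ with $\Lambda(A)\subset U$ and $\Lambda(B)\subset U'$. They are at distance at least $3$.
\end{proof}

\subsection{WPD Elements and Morse Subgroups}

Let $G$ act by isometries on a geodesic hyperbolic space with base point $o$. An element $g$ is \emph{loxodromic} if $i\mapsto g^io$ is a quasi-isometric embedding of $\Z$. It is \emph{WPD} \cite{BFu} if for every $\epsilon$ there is $m\geq 1$ such that only finitely many elements of $G$ move both $o$ and $g^mo$ by at most $\epsilon$. Every loxodromic element of an acylindrical action is WPD.

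For $x\in G$, let $\pi(x)$ be the least $i\in\Z$ minimising the distance from $xo$ to $g^io$. Thus $\pi(gx)=\pi(x)+1$. The cosets have \emph{uniformly bounded projections} to the axis if there is $D$ with $\operatorname{diam}\pi(C)\le D$ for all $C\in\JJ$. Nearest point projection is coarsely Lipschitz, so this holds when every $H\in\HH$ has bounded orbits.

\begin{prop}\label{wpd}
If the cosets have uniformly bounded projections to the axis of a loxodromic WPD element, then there is an anchor with finite stabiliser.
\end{prop}

\begin{proof}
By hyperbolicity there is an integer $r$ such that $g^io$ lies within $r$ of every geodesic $[xo,x'o]$ whenever $\pi(x)+r\le i\le\pi(x')-r$. Take $m$ from the WPD property for $\epsilon=2r+1$. Put
$$E(x,x')=\{h\in G:\ \pi(h^{-1}x)\le-r,\ \ \pi(h^{-1}x')\ge m+r\}.$$
Then $E(zx,zx')=zE(x,x')$ for $z\in G$.

Each $E(x,x')$ is finite; this is a form of the finiteness axiom in \cite{BBF}. Indeed, cover $[xo,x'o]$ by finitely many segments of length at most $1$. For $h\in E(x,x')$, each of $ho$ and $hg^mo$ lies within $r$ of one of these segments. If $h,h'$ give the same ordered pair of segments, then $h^{-1}h'$ moves $o$ and $g^mo$ by at most $2r+1$.

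Take $D$ to be an integer and put $l=m+2r+D$. Translating by powers of $g$, choose $A,B\in\JJ$ with $\pi\le-r$ on $A$ and $\pi\ge l+m+r$ on $B$. Let $C$ be within $n$ of both. There are $a\in A$, $b\in B$ and $s,s'$ of length at most $n$ with $as,bs'\in C$.

If $\pi(as)\ge m+r$, then $1\in E(a,as)$, so $a^{-1}\in E(1,s)$. Otherwise $\pi(bs')\le l-r$. Then $g^l\in E(bs',b)$, so $b^{-1}g^l\in E(s',1)$. In both cases $C$ meets a finite set depending only on $n$. Thus $(A,B)$ is an anchor.

Finally, fix $a\in A$ and $b\in B$. If $z\in G_A\cap G_B$, then $1\in E(za,zb)$, so $z^{-1}$ lies in the finite set $E(a,b)$.
\end{proof}

A subgroup $H$ of a finitely generated group is \emph{Morse} if, for all $K,\epsilon$, the $(K,\epsilon)$-quasigeodesics with ends in $H$ stay uniformly close to $H$. The same then holds for quasigeodesics with ends in a fixed neighbourhood of $H$. Tran proved that Morse subgroups have finite width \cite[Theorem 1.2(3)]{Tr}: there is a bound on the size of a set of cosets whose stabilisers have pairwise infinite intersections.

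\begin{prop}\label{morse}
If every $H\in\HH$ is Morse and has infinite index, then there is an anchor with finite stabiliser.
\end{prop}

\begin{proof}
By finite width there are $A,B$ with $G_A\cap G_B$ finite. Let $C$ come within $n$ of points $a\in A$ and $b\in B$. Let $p$ be a vertex nearest to $1$ on a geodesic $[a,b]$ in the Cayley graph. The paths $[1,p]\cup[p,a]$ and $[1,p]\cup[p,b]$ are $(3,0)$-quasigeodesics. Hence $p$ lies within a distance of both $A$ and $B$ that is independent of $C$. By Lemma \ref{basic}(2), $p$ lies in a fixed finite set. Since $[a,b]$ has its ends within $n$ of $C$, the distance $d(p,C)$ is bounded in terms of $n$. This leaves finitely many possibilities for $C$.
\end{proof}

\subsection{Tori in Linear Groups}

We use the following theorem, which was applied to products of diagonalisable subgroups, for a different purpose, in \cite{CRRZ}.

\begin{theorem}[Laurent \cite{La}]\label{laurent}
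A Zariski closed subset of a complex torus meets a finitely generated subgroup $\Sigma$ in a finite union of cosets of subgroups of $\Sigma$.
\end{theorem}

\begin{prop}\label{tori}
Let a finite index subgroup $G'\le G$ be a Zariski dense subgroup of a connected adjoint simple complex group $\bG$. Suppose that each $G_C$ has a finitely generated subgroup of finite index that lies in $G'$ and in a torus of $\bG$. Then there is an anchor with finite stabiliser.
\end{prop}

\begin{proof}
Fix $A\in\JJ$ and such a subgroup $P\le G_A$, lying in a torus $T$. Diagonalising $T$ in a faithful representation shows that its non-trivial elements have only finitely many different centralisers in $\bG$. Let $t_1,\dots,t_l\in T\setminus\{1\}$ represent them.

The conjugates of $t_j$ generate $\bG$, which has trivial centre. Hence the set of $g$ for which $t_i$ commutes with $gt_jg^{-1}$ is a proper closed subset of $\bG$. Choose $g\in G'$ outside these finitely many sets. Then
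\begin{equation}\label{noncomm}
\text{no element of $T\setminus\{1\}$ commutes with an element of $gTg^{-1}\setminus\{1\}$.}
\end{equation}
Put $B=gA$ and $Q=gPg^{-1}$. By \eqref{noncomm}, $P\cap Q=1$, so $G_A\cap G_B$ is finite.

Fix $C\in\JJ$, and let $R\le G_C$ be a subgroup as in the statement. For $a\in P$ and $b\in Q$, we have $aC=bC$ exactly when $a^{-1}b=uc$, where $c\in R$ and $u$ is one of finitely many coset representatives of $R$ in $G_C\cap G'$. For fixed $u$, Theorem \ref{laurent} shows that the solutions $(a,b,c)$ form finitely many cosets $(a_0,b_0,c_0)\Sigma$ of subgroups $\Sigma\le P\times Q\times R$.

Let $\alpha,\beta,\gamma$ be the three coordinate homomorphisms of such a $\Sigma$. The equation gives $\alpha(s)^{-1}\beta(s)=b_0\gamma(s)b_0^{-1}$ for $s\in\Sigma$. So $s\mapsto\alpha(s)^{-1}\beta(s)$ is a homomorphism, which forces $\alpha(s')$ to commute with $\beta(s)$ for all $s,s'$. By \eqref{noncomm}, $\alpha$ or $\beta$ is trivial. Therefore $aC=bC$ is constant on each coset of solutions, and $PC\cap QC$ is finite. Lemma \ref{frame}(2) applies.
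\end{proof}

\section{Relative Rigidity}

\subsection{Pairing of Cosets by Quasi-isometries}

For $N\le G$, make $G/N$ into a connected graph by joining $xN$ to $xsN$ for all $x\in G$ and all generators $s$. The projection $G\to G/N$ is $1$-Lipschitz, and is a quasi-isometry if $N$ is finite. When we say that a quasi-isometry between such graphs induces $\phi$, members of $\JJ$ are replaced by their projections.

Let $\phi:\JJ_1\to\JJ_2$ be a uniformly proper bijection. We use it to identify $\JJ_1$ with $\JJ_2$. We then have one set $\JJ$, with actions of both $G_1$ and $G_2$ and with two distance functions $d_1,d_2$. The frames for $d_1$ and for $d_2$ are the same.

\begin{prop}\label{match}
Let $F$ be a frame, with stabiliser $N_i$ in $G_i$. Suppose that the orbit $G_1F$ is centred in $G_2$ and the orbit $G_2F$ is centred in $G_1$. Then $\phi$ is induced by a quasi-isometry $G_1/N_1\to G_2/N_2$.
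\end{prop}

\begin{proof}
For tuples $E,E'$, let $D_i(E,E')$ be the largest $d_i$-distance between an entry of $E$ and an entry of $E'$. Since $F$ is a frame, there is a function $R$ such that, for $i=1,2$, $z\in G_i$ and $C\in\JJ$,
\begin{equation}\label{K}
D_i(C,zF)\le n\ \Rightarrow\ d_i(z,C)\le R(n).
\end{equation}
Indeed, $z^{-1}C$ lies in a finite set depending only on $n$.

Say that $x\in G_1$ and $y\in G_2$ are \emph{matched} if $D_i(xF,yF)\le n_0$ for $i=1,2$. This depends only on the cosets $xN_1$ and $yN_2$. For each $x$, the entries of $xF$ pass uniformly close to some $y\in G_2$, and so do those of $yF$. This bounds $D_2(xF,yF)$, and hence $D_1(xF,yF)$. By symmetry we can fix $n_0$ so that every element of either group is matched with an element of the other.

Let $x,y$ be matched. By \eqref{K}, each entry of $yF$ lies within $R(n_0)$ of $x$ in $G_1$. If $d_1(x,C)\le n$, then $D_1(C,yF)\le n+R(n_0)$. Now apply uniform properness and then \eqref{K} in $G_2$. With $h(n)=R(f(n+R(n_0)))$, this argument and its mirror image give
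\begin{equation}\label{near}
d_1(x,C)\le n\Rightarrow d_2(y,C)\le h(n),\qquad d_2(y,C)\le n\Rightarrow d_1(x,C)\le h(n).
\end{equation}

Suppose that $x',y'$ are also matched, and that $xN_1$ and $x'N_1$ are equal or adjacent. Changing representatives, we may assume $d_1(x,x')\le1$. The entries of $yF$ lie within $R(n_0)+1$ of $x'$. By \eqref{near}, they lie within $h(R(n_0)+1)$ of $y'$. By Lemma \ref{basic}(2), $y'=yke$ with $k\in N_2$ and $e$ in a fixed finite set. Hence $yN_2=ykN_2$ is within a uniform distance $L$ of $y'N_2$. Enlarging $L$, the same holds with the two groups exchanged.

Choose maps $q:G_1/N_1\to G_2/N_2$ and $p:G_2/N_2\to G_1/N_1$ sending each vertex to a matched vertex. By the last paragraph, both are $L$-Lipschitz, and both composites are within $L$ of the identity. So $q$ is a quasi-isometry. By \eqref{near} with $n=0$, each of $q,p$ takes every member of $\JJ$ into the $h(0)$-neighbourhood of the corresponding member on the other side. Therefore $q$ induces $\phi$.
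\end{proof}

If $F=(A,B)$ is an anchor, the hypotheses of Proposition \ref{match} hold automatically. The distance $d_1(xA,xB)$ does not depend on $x\in G_1$, so $d_2(xA,xB)$ is bounded. Hence $G_1F$ is centred in $G_2$, and symmetrically.

Propositions \ref{conv}, \ref{wpd}, \ref{morse} and \ref{tori} provide an anchor with $N_1$ finite in cases (a)--(d) of the Introduction. By Lemma \ref{frame}, $N_2$ is commensurated, and is finite exactly when $(G_2,\JJ_2)$ is effective. Conversely, suppose a quasi-isometry $G_1\to G_2$ induces $\phi$. Since $N_2$ lies in a bounded neighbourhood of both $A$ and $B$ in $G_2$, a quasi-inverse takes it into a bounded neighbourhood of both in $G_1$. So $N_2$ is finite by Lemma \ref{basic}(2). This proves:

\begin{theorem}\label{main}
Let $(G_1,\JJ_1)$ have an anchor with finite stabiliser, as it does in each of the cases (a)--(d). Let $(G_2,\JJ_2)$ be any pattern and $\phi:\JJ_1\to\JJ_2$ a uniformly proper bijection. Then $\phi$ is induced by a quasi-isometry $G_1\to G_2/N$, where $N$ is commensurated in $G_2$. It is induced by a quasi-isometry $G_1\to G_2$ if and only if $(G_2,\JJ_2)$ is effective.
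\end{theorem}

The subgroup $N$ can be infinite: take $G_2=G_1\times\Z$ and replace each $H$ by $H\times\Z$. We also obtain an extension of \cite[Theorem 3.7]{Mj}.

\begin{cor}
In Theorem \ref{main}, let $(G_2,\JJ_2)$ be effective. Then $\phi$ is an isomorphism of coset intersection complexes. If $G_1$ is non-elementary hyperbolic, then so is $G_2$, and $\phi$ is an isomorphism of the $C$-complexes defined by their boundaries.
\end{cor}

\begin{proof}
By Lemma \ref{basic}(2), $G_F$ is infinite exactly when, for some $r$, the set of points within $r$ of all entries of $F$ is unbounded. A quasi-isometry inducing $\phi$ preserves this property. In the hyperbolic case its boundary map takes $\Lambda(C)$ onto $\Lambda(\phi C)$.
\end{proof}

\subsection{C-Complexes of Diameter Two}

Let $G$ be free on $a,b,t$. We construct $H$ so that $G/H$ looks like the random complete graph with countably many edge colours. The tools are Stallings graphs and their fibre products \cite{St}. For other constructions of highly transitive or homogeneous actions of free groups, see \cite{Ol,FMS}.

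A graph with oriented edges labelled by $a,b,t$ is \emph{folded} if each vertex has at most one incoming and one outgoing edge with each label. The product $S\times S'$ of two such graphs has pairs of vertices as vertices, and pairs of equally labelled edges as edges. Let $P(S)$ be the union of the components of $S\times S$ off the diagonal.

\begin{lemma}\label{random}
There is a malnormal subgroup $H\le G$ with the following properties.
\begin{enumerate}
\item No reduced word in $H$ begins with $b^{\pm1}$.
\item The $G$-orbits $O_j$ of the unordered pairs $\{H,t^jH\}$, $j\ge1$, are distinct, and consist of pairs of distinct cosets.
\item For all distinct $C_1,\dots,C_k\in G/H$ and all $j_1,\dots,j_k\ge1$, there is $C\in G/H$ with $\{C_i,C\}\in O_{j_i}$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_0$ be the line with vertices $v_j$, $j\in\Z$, and a $t$-edge from each $v_j$ to $v_{j+1}$. We build connected folded graphs $S_0\subset S_1\subset\cdots$, adding finitely many edges at each step. Let $H_n$ be the subgroup read by loops of $S_n$ at $v_0$. We ensure that the $b$-edges form no cycle and meet no $v_j$, and that
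\begin{itemize}
\item[($*$)] $P(S_n)$ is a forest in which the vertices $(v_0,v_j)$, $j\ne0$, lie in distinct components.
\end{itemize}
This holds for $S_0$.

Enumerate all lists $(g_1,\dots,g_k;j_1,\dots,j_k)$ with $k\ge1$, $g_i\in G$ and $j_i\ge1$. At step $n$ take the $n$-th list. If the cosets $g_iH_n$ are not distinct, put $S_{n+1}=S_n$.

Otherwise choose integers $0\ll N_1\ll\dots\ll N_k$ and put $z_i=g_it^{N_i}$. Let $T$ be the subtree of the Cayley tree spanned by $1$, the $g_i$ and the $z_i$. For suitable $N_i$, the vertices $v_{N_i}$, $v_{N_i+j_i}$ and $z_i$ of $S_n\sqcup T$ are all distinct and meet only $t$-edges. Choose distinct integers $M_i$ greater than the length of every directed $b$-path in $S_n\sqcup T$, and put $u_i=ab^{M_i}a$. Form $S_{n+1}$ from $S_n\sqcup T$ by attaching, for each $i$, two new arcs labelled $u_i$: one from $v_{N_i}$ to itself, and one from $z_i$ to $v_{N_i+j_i}$. This graph is connected and folded, and the condition on $b$-edges persists. The word $u_i$ can be read only along these two arcs.

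To check ($*$), consider a reduced path in $P(S_{n+1})$ that either has its ends in $S_0\times S_0$ or is a cyclically reduced loop. Whenever one coordinate enters a new arc, it crosses the whole arc. The other coordinate reads the same word $u_i^{\pm1}$, and so crosses the other arc with that label. Thus the path lies in the graph obtained from the forest
$$P(S_n)\sqcup(S_n\times T)\sqcup(T\times S_n)\sqcup P(T)$$
by adding arcs from $(v_{N_i},z_i)$ to $(v_{N_i},v_{N_i+j_i})$, together with their images under exchange of coordinates.

The vertices $(v_{N_i},z_i)$ lie in distinct components of $S_n\times T$. Indeed, a path from the $i$-th to the $l$-th would read $z_i^{-1}z_l=t^{-N_i}g_i^{-1}g_lt^{N_l}$, giving $g_i^{-1}g_l\in H_n$. So each added arc attaches a different tree to $P(S_n)$. No cycle is created, and no two components of $P(S_n)$ are joined. This proves ($*$).

Put $S=\bigcup S_n$ and $H=\bigcup H_n$. The Schreier graph of $H\backslash G$ is $S$ with hanging trees attached. So reduced paths between vertices of $S$, and cyclically reduced loops, stay in $S$. Hence ($*$) gives (2) and malnormality. Property (1) holds because no $b$-edge meets $v_0$.

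For (3), write $C_i=g_iH$. The corresponding list was acted on at its step. Let $Hc^{-1}$ be the vertex $1$ of the tree $T$ added then. Right multiplication by $g_it^{N_i}u_it^{-N_i}$ takes $(Hg_i^{-1},Hc^{-1})$ to $(v_0,v_{j_i})=(H,Ht^{j_i})$. Hence $C=cH$ is as required.
\end{proof}

List the remaining orbits of unordered pairs of distinct cosets as $O_1',O_2',\dots$, and give colour $j$ to the pairs in $O_j\cup O_j'$. Each colour consists of at most two orbits. By Lemma \ref{basic}(1), every colour-preserving bijection of $G/H$ is uniformly proper. By (3), a finite colour-preserving partial bijection can be extended to any further coset. It can be so extended in infinitely many ways, since solutions already found may be added to the list of the $C_i$.

Fix distinct $A_1,A_2,A_3\in G/H$. We build a colour-preserving bijection $\phi$ by back and forth. At stage $n$, first put the $n$-th coset into the domain and the range. Next choose $x\in G$ with $xA_3$ outside the domain, and extend $\phi$ to $xA_1$ and $xA_2$. By malnormality and Lemma \ref{basic}(2), only finitely many points lie within $n$ of both $\phi(xA_1)$ and $\phi(xA_2)$. Choose $\phi(xA_3)$ at distance more than $n$ from all these points.

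The resulting $\phi$ takes the centred set $G\cdot(A_1,A_2,A_3)$ to a set that is not centred, so it is not induced by a quasi-isometry. The pattern is effective, since $H$ is proper and malnormal. By Theorem \ref{main}, the $C$-complex has diameter at most $2$. By (1), the limit sets of $H$ and $bH$ are disjoint, so the diameter is exactly $2$. This proves:

\begin{theorem}\label{two}
The free group $G$ of rank three has a malnormal subgroup $H$ whose $C$-complex has diameter $2$, and for which some uniformly proper bijection of $G/H$ is not induced by a quasi-isometry.
\end{theorem}

\subsection{Totally Geodesic Patterns in Symmetric Spaces}\label{sec:arith}

Let $k\subset\R$ be a number field with ring of integers $\OO$. We identify varieties with their complex points. Let $\bG\le GL(V)$ be a connected absolutely almost simple $k$-group with $\bG(\R)$ compact, which is non-compact at some other archimedean place. Let $L\subset V(k)$ be a full $\OO$-lattice, and let $G$ have finite index in the stabiliser of $L$ in $\bG(k)$. Let $X$ be the $\bG$-orbit of a vector of $L$, and assume that $X$ spans $V$. Put $\JJ=X\cap L$. We call $(G,\JJ)$ an {\bf arithmetic pattern}.

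We use the following classical facts about a $k$-group $\bA\le GL(W)$ with $\bA(\R)$ compact, and an arithmetic subgroup $\Delta$ preserving a lattice in $W(k)$; see \cite{Bi}, \cite{BHC} and \cite[Chapter 4]{PR}.
\begin{enumerate}
\item[(A1)] The identity component $\bA^0$ is reductive, and the $\bA$-orbit of every real vector is Zariski closed.
\item[(A2)] The lattice points on a closed orbit form finitely many $\Delta$-orbits.
\item[(A3)] $\Delta$ is cocompact in $\bA(k\otimes_\Q\R)$. Hence it acts properly and cocompactly on the symmetric space of this group, which is a Hadamard manifold.
\item[(A4)] If $\bA$ is connected and absolutely almost simple and $\Delta$ is infinite, then $\Delta$ is Zariski dense.
\item[(A5)] Isogenies defined over $k$ take arithmetic subgroups to arithmetic subgroups.
\end{enumerate}
Thus $\JJ$ is a finite union of coset spaces of $G$, and is Zariski dense in $X$. By (A3), each $G_C$ acts cocompactly on the symmetric space of its algebraic stabiliser, which is totally geodesic in that of $\bG$.

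\medskip
\noindent{\bf Linearising the distance.}
The algebra $k[X\times X]^{\bG}$ is finitely generated. Let $U$ be the space of polynomial functions on $X$ of degree at most $e$, where $e\ge1$ is so large that $U\otimes U$ contains a set of generators. Embed $X$ in $U^*$ by evaluation. Replace $V$ by $U^*$, and $L$ by the $\OO$-span of the image of $\JJ$. This is a full lattice, because $\JJ$ is Zariski dense and each polynomial over $k$ has bounded denominators on $L$. The natural linear map $U^*\to V$ takes the new lattice into the old one, so $\JJ$ is unchanged.

We may therefore fix a finite list $\beta$ of $\bG$-invariant bilinear forms on $V$, integral on $L$, whose restrictions generate $k[X\times X]^{\bG}$. Since $\bG(\R)$ is compact, we may include in $\beta$ a symmetric form $b$ that is positive definite on $V(\R)$.

\begin{lemma}\label{beta}
A set of pairs in $\JJ$ has bounded distance if and only if $\beta$ takes finitely many values on it. In particular, a tuple spanning $V$ is a frame with trivial stabiliser.
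\end{lemma}

\begin{proof}
By Lemma \ref{basic}, bounded distance means lying in finitely many $G$-orbits, and $\beta$ is constant on each orbit. Conversely, invariants separate closed orbits. By (A1) and (A2) for $V\oplus V$, the pairs with a given value of $\beta$ form finitely many $G$-orbits. Finally, a vector is determined by its $b$-products with a spanning tuple.
\end{proof}

The main difficulty is that a limit of uniformly proper bijections might crush $\JJ$ into a proper subvariety of $X$. To exclude this, choose a \emph{minimal} Zariski closed set $Y\subset X$ for which there is a uniformly proper injection
$$\psi:\JJ\to\JJ_Y:=Y\cap L.$$
By minimality, every uniformly proper injection $\JJ\to\JJ_Y$ has Zariski dense image in $Y$. So does every uniformly proper injection $\JJ_Y\to\JJ_Y$, as one sees by composing with $\psi$. In particular, $Y$ and its linear span $W$ are defined over $k$.

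Let $\bA$ be the group of linear automorphisms of $W$ preserving $Y$ and $\beta$. Let $\Delta$ be the stabiliser of $L\cap W$ in $\bA(k)$. Then $\bA(\R)$ is compact. By Lemma \ref{beta}, $\Delta$ acts on $\JJ_Y$ as a uniform family.

\begin{lemma}\label{limit}
Let $S$ be $\JJ$ or $\JJ_Y$, and let $\{\psi_i\}$ be a uniform family of injections $S\to\JJ_Y$. For every finite tuple $F$ in $S$, the tuples $\psi_i(F)$ lie in finitely many $\Delta$-orbits. For some $F$, all of them span $W$.
\end{lemma}

\begin{proof}
It suffices to prove the following. Every sequence $\psi_n$ from the family has a subsequence for which there are $g_n\in\Delta$ and a map $\psi':S\to\JJ_Y$, with image spanning $W$, such that $g_n^{-1}\psi_n(u)=\psi'(u)$ for each $u\in S$ and all large $n$. Both assertions then follow by contradiction, the second by exhausting $S$ by finite sets.

By Lemma \ref{beta} and a diagonal argument, we may assume that $\beta(\psi_nu,\psi_nv)$ is eventually constant for all $u,v\in S$. The limits define bilinear forms $\beta'$, including $b'$, on the $k$-vector space with basis $S$. Extend each $\psi_n$ linearly to this space. As $b$ is positive definite, a vector lies in the radical of $b'$ if and only if its image under $\psi_n$ is eventually zero. So $\beta'$ descends to the quotient $W'$ by this radical. Every Gram matrix of $b'$ has rank at most $\dim W$, so $W'$ is finite-dimensional.

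Write $\bar u\in W'$ for the class of $u\in S$; distinct elements have distinct classes. Choose a basis $\bar u_1,\dots,\bar u_r$ of $W'$, and define linear maps $\iota_n:W'\to W(k)$ by $\iota_n\bar u_j=\psi_nu_j$. For each $u\in S$, we have $\iota_n\bar u=\psi_nu$ for all large $n$. After passing to a subsequence, the following hold for all $n$.
\begin{enumerate}
\item The map $\iota_n$ takes $\beta'$ to $\beta$, and so is injective. This need only be checked on the basis.
\item The lattice $L'=\iota_n^{-1}(L)$ is independent of $n$. Indeed, it lies between $\sum\OO\bar u_j$ and its $b'$-dual, leaving finitely many possibilities. It follows that $L'$ contains every $\bar u$.
\item $\iota_n(\bar S)\subset Y$. Indeed, $Y$ is cut out by polynomials of some bounded degree. There is a finite set $S_0\subset S$ such that any polynomial of at most that degree vanishing on $\bar S_0$ vanishes on $\bar S$. For large $n$, we have $\iota_n(\bar S_0)=\psi_n(S_0)\subset Y$.
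\end{enumerate}
Thus, for each $n$, the map $u\mapsto\iota_n\bar u$ is an injection $S\to\JJ_Y$. It is uniformly proper by (1), Lemma \ref{beta} and uniformity of the family. Its image is therefore Zariski dense in $Y$. Hence $\iota_n$ is an isomorphism onto $W(k)$. It takes $L'$ onto $L\cap W$ and, after complexification, the Zariski closure of $\bar S$ onto $Y$. So $g_n=\iota_n\iota_1^{-1}$ lies in $\Delta$, and we may take $\psi'(u)=\iota_1\bar u$.
\end{proof}

We need a standard consequence of coarse topology; compare \cite{FS}.

\begin{lemma}\label{onto}
If $\Delta$ acts properly and cocompactly by isometries on a Hadamard manifold, then every coarse embedding $\Delta\to\Delta$ is coarsely onto.
\end{lemma}

\begin{proof}
We may assume that the manifold has positive dimension $m$, and identify it with $\R^m$ by an exponential map. The coarse embedding is at bounded distance from a proper continuous self-map $h$ of the manifold. For $v$ on a large sphere about $0$ and $s\in[0,1]$, the points $v$ and $-sv$ are far apart, so $h(v)-h(-sv)\ne0$. At $s=1$ this is an odd map, which has odd degree by Borsuk's theorem. So $h$ has non-zero degree about $h(0)$ on all large spheres. Being proper, $h$ is onto.
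\end{proof}

\begin{prop}\label{full}
$Y=X$.
\end{prop}

\begin{proof}
Apply Lemma \ref{limit} to the maps $\psi\circ y:\JJ_Y\to\JJ_Y$, $y\in\Delta$. We obtain a tuple $F$ spanning $W$ and a map $q:\Delta\to\Delta$ such that $q(y)^{-1}\psi(yF)$ ranges over a finite set of spanning tuples.

If $E,E'$ span $W$, an element $z\in\Delta$ is determined by the matrix $\beta(E,zE')$. Together with Lemma \ref{beta}, this shows that on any set of pairs $(y,y')$, if one of
$$y^{-1}y',\qquad\beta(yF,y'F),\qquad\beta(\psi(yF),\psi(y'F)),\qquad q(y)^{-1}q(y')$$
takes finitely many values, then all four do. Thus $q$ is a coarse embedding. By (A3) and Lemma \ref{onto}, it is coarsely onto.

Next apply Lemma \ref{limit} to the maps $\psi\circ x:\JJ\to\JJ_Y$, $x\in G$, and a tuple of representatives for the $G$-orbits on $\JJ$. It shows that $\psi(\JJ)$ lies in finitely many $\Delta$-orbits. Since $q$ is coarsely onto, for each $C\in\JJ$ there is $y_C\in\Delta$ with $q(y_C)^{-1}\psi(C)$ in a fixed finite set. Then $\beta(\psi(C),\psi(y_CF))$ takes finitely many values as $C$ varies. By uniform properness, so does $b(C,y_CF)$.

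Let $p:V\to W$ be the $b$-orthogonal projection. Since $b(C,y_CF)=b(y_C^{-1}p(C),F)$, the vectors $y_C^{-1}p(C)\in W(k)$ form a finite set. By (A1), $p(\JJ)$ lies in finitely many closed $\bA$-orbits. As $\JJ$ is dense in the irreducible variety $X$, the set $p(X)$ lies in a single $\bA$-orbit. This orbit contains the $\bA$-invariant set $Y=p(Y)$, and so equals $Y$.

The function $v\mapsto b(v,v)$ is constant on $X$. Hence $b(p(C),p(C))=b(C,C)$ for $C\in\JJ$, and positive definiteness gives $C=p(C)\in Y$. By density, $X=Y$.
\end{proof}

Consequently $W=V$, $\bG\le\bA$ and $G\le\Delta$. Lemma \ref{limit} now applies to every uniform family of injections $\JJ\to\JJ$. It remains to compare $\Delta$ with $G$.

\medskip
\noindent{\bf The exceptional cases.}
We use the classification of transitive actions on flag manifolds.

\begin{theorem}[Onishchik \cite{On}; see also \cite{Wo}]\label{oni}
Let a compact connected semisimple Lie group $K'$ act with finite kernel on the adjoint orbit of $\xi$. Suppose that a proper closed connected simple subgroup $K$ is transitive on this orbit. Then, up to local isomorphism, one of the following holds.
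\begin{enumerate}
\item $K'=SU(2n)$, $K=Sp(n)$, $n\ge2$, and $\xi$ has two eigenvalues, of multiplicities $1$ and $2n-1$.
\item $K'=SO(7)$, $K=\mathsf G_2$, and $\xi$ is a skew matrix of rank $2$.
\item $K'=SO(2n)$, $K=SO(2n-1)$, $n\ge4$, and $\xi$ is a multiple of an orthogonal complex structure on $\R^{2n}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{class}
Let $\bA'$ be the derived group of $\bA^0$. Then $\bA'$ is absolutely almost simple, and $\bA'\ne\bG$ if and only if the pattern is octonionic.
\end{lemma}

\begin{proof}
Put $K=\bG(\R)$, $K'=\bA'(\R)$ and $M=X(\R)$. Invariant polynomials separate the orbits of a compact linear group. Hence $M$ is a single $K$-orbit, and $K$ and $K'$ have the same orbits on $M\times M$. The action of $K'$ on $M$ is effective, as $M$ spans $V$.

Fix $o\in M$. Let $\mm$ be the orthogonal complement of its isotropy algebra in $\mathfrak k'=\operatorname{Lie}K'$, and put $m=\dim\mm=\dim X$. The subspace $\mm+[\mm,\mm]$ is an ideal. Its orthogonal complement is an ideal inside the isotropy algebra, and so is zero. Therefore
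\begin{equation}\label{dim}
\dim K'\le m(m+1)/2.
\end{equation}

Let $\xi\in\mm$ be small and $g'\in K'$. Some $g\in K$ agrees with $g'$ on the pair $(o,\exp(\xi)o)$. Then $g^{-1}g'$ fixes both points, and so fixes $\xi$. By scaling, $K$ is transitive on the adjoint $K'$-orbit of every $\xi\in\mm$.

Suppose $K'\ne K$. A generic $\xi\in\mm$ has a non-zero component in each simple ideal. So $K'$ is one of the simple groups in Theorem \ref{oni}, and the description there then applies to every non-zero $\xi\in\mm$.

In case (1), the odd real function $\operatorname{tr}((\sqrt{-1}\,\xi)^3)$ has no zero on $\mm\setminus\{0\}$. This is impossible, since $m\ge2$.

In case (2), $\mm$ is a linear space of decomposable bivectors on $\R^7$. Their planes meet pairwise, so they share a line or lie in one $3$-space. Thus $m\le6$, and \eqref{dim} gives $m=6$.

In case (3), $\mm$ has a basis of $m$ anticommuting complex structures on $\R^{2n}$, and \eqref{dim} gives $m\ge2n-1$. By the Hurwitz--Radon theorem, $n=4$ and $m=7$. In the last two cases the pattern is octonionic.

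Conversely, let the pattern be octonionic. The identity component of a point stabiliser has dimension $8$ in $\mathsf G_2$, or $14$ in $Spin(7)$. So it is the standard $SU(3)$ or $\mathsf G_2$, which has index two in its normaliser. Thus $M$ is a round sphere or real projective space of dimension $6$ or $7$, and $K$ is transitive on its unit tangent bundle. Hence $K$ has the same orbits on $M\times M$ as the strictly larger simple group $I=\operatorname{Isom}(M)^0$.

The orthogonal projection of $L^2(M)$ onto the restrictions of linear functions on $V(\R)$ is given by a $K$-invariant kernel on $M\times M$. This kernel is $I$-invariant, so $I$ preserves that space of functions. Therefore $I$ acts linearly on $V(\R)$, preserving $M$ and $\beta$. So $I\le K'$ and $\bA'\ne\bG$.
\end{proof}

Suppose first that the pattern is not octonionic, and that each $G_C$ has finite index in its normaliser in $G$. The latter condition says that only finitely many members of $\JJ$ share any given stabiliser. By Lemma \ref{class}, $\bA^0=\bG\bZ$ with $\bZ$ a central torus. This torus acts freely on $X$, because it is faithful and commutes with a transitive group. The members $zC$, $z\in\Delta\cap\bZ$, all have stabiliser $G_C$, so $\Delta\cap\bZ$ is finite. By (A5) for $\bG\times\bZ\to\bA^0$, the group $G$ has finite index in $\Delta$. Lemmas \ref{limit} and \ref{basic} now show that \emph{the images of a finite tuple under a uniform family of injections $\JJ\to\JJ$ form a centred set.}

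Given a uniformly proper bijection between two such patterns, each group acts on the other pattern as a uniform family. Choose a tuple $F$ that spans on both sides. By Lemma \ref{beta} and the last paragraph, Proposition \ref{match} applies with $N_1=N_2=1$.

Suppose now that the pattern is octonionic. Then $\bG$ is not normal in $\bA'$, so by (A4) some $y\in\Delta$ does not normalise $\bG$. By Lemma \ref{beta}, $y$ is a uniformly proper bijection of $\JJ$. If it were induced by a quasi-isometry of $G$, then $yGF$ would be centred for a spanning tuple $F$. So $yG$ would lie in finitely many right cosets of $G$, and $G\cap y^{-1}Gy$ would have finite index in $G$. Taking Zariski closures shows that $y$ normalises $\bG$, a contradiction. This proves:

\begin{theorem}\label{arith}
Every uniformly proper bijection between two non-octonionic arithmetic patterns, whose stabilisers have finite index in their normalisers, is induced by a quasi-isometry. Every octonionic pattern has a uniformly proper self-bijection that is not.
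\end{theorem}

For a concrete exception, take an octonion algebra over $\Q(\sqrt2)$ that is a division algebra at one real place and split at the other. Let $\JJ$ be the set of norm one vectors in a lattice of pure octonions containing such a vector. Cocompact lattices in both the split real group $\mathsf G_2$ and $SO(3,4)$ act on $\JJ$, giving two arithmetic patterns. For both, the invariants of pairs are generated by the inner product, so the identity of $\JJ$ is uniformly proper. Yet the lattices are not quasi-isometric, since their symmetric spaces have dimensions $8$ and $12$.

\medskip

Two questions remain.

\medskip
\noindent{\bf Question 1:} Let $H$ be a \emph{finitely generated} subgroup of a hyperbolic group $G$, with limit set different from $\partial G$. Is every uniformly proper bijection of $G/H$ induced by a quasi-isometry? By Theorem \ref{main}, only $C$-complexes of diameter $2$ are in question. The subgroup in Theorem \ref{two} is infinitely generated.

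\medskip
\noindent{\bf Question 2:} Does Theorem \ref{arith} hold for a single $G$-orbit in $\JJ$, or for cocompact lattices with no compact place? The proof uses all the integral points to make $\Delta$ act on $\JJ_Y$, and the compact place to make $b$ definite.

\begin{thebibliography}{CRRZ21}

\bibitem[AM24]{AM} C.~Abbott and E.~Mart\'inez-Pedroza. The quasi-isometry invariance of the coset intersection complex. arXiv:2404.16628.

\bibitem[BBF15]{BBF} M.~Bestvina, K.~Bromberg and K.~Fujiwara. Constructing group actions on quasi-trees and applications to mapping class groups. \emph{Publ. Math. IH\'ES} 122 (2015), 1--64.

\bibitem[BFe14]{BFe} M.~Bestvina and M.~Feighn. Hyperbolicity of the complex of free factors. \emph{Adv. Math.} 256 (2014), 104--155.

\bibitem[BFu02]{BFu} M.~Bestvina and K.~Fujiwara. Bounded cohomology of subgroups of mapping class groups. \emph{Geom. Topol.} 6 (2002), 69--89.

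\bibitem[Bir71]{Bi} D.~Birkes. Orbits of linear algebraic groups. \emph{Ann. of Math.} 93 (1971), 459--475.

\bibitem[BM08]{BM} K.~Biswas and M.~Mj. Pattern rigidity in hyperbolic spaces: duality and PD subgroups. arXiv:0809.4449.

\bibitem[BHC62]{BHC} A.~Borel and Harish-Chandra. Arithmetic subgroups of algebraic groups. \emph{Ann. of Math.} 75 (1962), 485--535.

\bibitem[Bow99]{Bow} B.~H. Bowditch. Convergence groups and configuration spaces. In \emph{Geometric Group Theory Down Under}, de Gruyter, 1999, 23--54.

\bibitem[CRRZ21]{CRRZ} P.~Corvaja, A.~Rapinchuk, J.~Ren and U.~Zannier. Non-virtually abelian anisotropic linear groups are not boundedly generated. arXiv:2101.09386.

\bibitem[FS96]{FS} B.~Farb and R.~E. Schwartz. The large-scale geometry of Hilbert modular groups. \emph{J. Differential Geom.} 44 (1996), 435--478.

\bibitem[FMS16]{FMS} P.~Fima, S.~Moon and Y.~Stalder. Homogeneous actions on the random graph. arXiv:1603.03671.

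\bibitem[Lau84]{La} M.~Laurent. \'Equations diophantiennes exponentielles. \emph{Invent. Math.} 78 (1984), 299--327.

\bibitem[Mj08]{Mj} M.~Mj. Relative rigidity, quasiconvexity and $C$-complexes. \emph{Algebr. Geom. Topol.} 8 (2008), 1691--1716. arXiv:0704.1922.

\bibitem[Ols13]{Ol} A.~Yu. Olshanskii. On pairs of finitely generated subgroups in free groups. arXiv:1308.3192.

\bibitem[Oni62]{On} A.~L. Onishchik. Inclusion relations among transitive compact transformation groups. \emph{Trudy Moskov. Mat. Ob\v s\v c.} 11 (1962), 199--242.

\bibitem[PR94]{PR} V.~Platonov and A.~Rapinchuk. \emph{Algebraic Groups and Number Theory}. Academic Press, 1994.

\bibitem[Sch97]{Sch} R.~E. Schwartz. Symmetric patterns of geodesics and automorphisms of surface groups. \emph{Invent. Math.} 128 (1997), 177--199.

\bibitem[Sta83]{St} J.~Stallings. Topology of finite graphs. \emph{Invent. Math.} 71 (1983), 551--565.

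\bibitem[Tra19]{Tr} H.~C. Tran. On strongly quasiconvex subgroups. \emph{Geom. Topol.} 23 (2019), 1173--1235. arXiv:1707.05581.

\bibitem[Wol01]{Wo} J.~A. Wolf. Real groups transitive on complex flag manifolds. \emph{Proc. Amer. Math. Soc.} 129 (2001), 2483--2487.

\end{thebibliography}

\end{document}
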